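\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\bfalp{{\boldsymbol\alpha}}
\def\bfbet{{\boldsymbol\beta}}
\def\bfa{{\mathbf a}}
\def\calA{{\mathcal A}}\def\calB{{\mathcal B}}\def\calC{{\mathcal C}}
\def\calD{{\mathcal D}}\def\calE{{\mathcal E}}\def\calJ{{\mathcal J}}
\def\calS{{\mathcal S}}\def\calZ{{\mathcal Z}}
\def\dbR{{\mathbb R}}\def\dbZ{{\mathbb Z}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Perturbations of Weyl sums at many scales]{Perturbations of Weyl sums at many scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $P(x)=\alpha_0+\ldots+\alpha_kx^k$. We show that for almost every $\alpha_k$, and every choice of the other coefficients, one has $\|P(n)\|<n^{-1/4+\eps}$ infinitely often, whatever the degree. The exponent previously available in this setting, valid at all scales, tends to zero like $1/k$. When $k$ is large and the top $3\sqrt k$ coefficients are generic, we obtain the optimal bound $n^{-1+\eps}$. We also show that for almost all $(\alpha_2,\ldots,\alpha_{k-1})$, and every $(\alpha_1,\alpha_k)$, the Weyl sum of length $X$ is at most $X^{1/2+\eps}$ outside a set of lengths of logarithmic density $O(1/k)$.
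\end{abstract}
\maketitle

\section{Introduction}
Let $k\ge2$, and associate with the real polynomial $P(x)=\alpha_0+\alpha_1x+\ldots+\alpha_kx^k$ the Weyl sum
$$f(P;X)=\sum_{1\le x\le X}e(P(x)),$$
in which $e(z)=e^{2\pi iz}$. Denote by $\|z\|$ the distance from $z$ to $\dbZ$. For almost all coefficients one has $f(P;X)\ll X^{1/2+\eps}$, and $\|P(n)\|<n^{-1+\eps}$ infinitely often. For an individual polynomial, the savings supplied by Vinogradov's mean value theorem \cite{BDG,Woo2019} have exponents only of order $k^{-2}$ (see \cite{Bak}). Flaminio and Forni \cite{FF} and Wooley \cite{Woo2016} began the study of an intermediate problem, in which some coefficients are generic and the others arbitrary. Two questions are central to it. Do the generic exponents survive such perturbation? And how many generic coefficients are needed to secure an exponent that does not decay with $k$? We answer both for large $k$, at the price of discarding some of the scales.

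Fix a non-empty set $\calJ\subseteq\{1,\ldots,k\}$. We write $\bfalp^\dagger=(\alpha_j)_{j\in\calJ}$ for the generic coefficients, and $\bfalp^*$ for all the others, including $\alpha_0$. The upper logarithmic density of $\mathcal X\subseteq[1,\infty)$ is $\limsup_{T\to\infty}(\log T)^{-1}\int_{\mathcal X\cap[1,T]}X^{-1}\d X$.

\begin{theorem}\label{t1}
Suppose that $k\ge6$, and let $\sigma$ be the sum of the integers in $\{1,\ldots,k\}\setminus\calJ$. Then for almost all $\bfalp^\dagger$, every $\bfalp^*$ and every $\eps>0$, one has
$$|f(P;X)|\le X^{1/2+\eps}$$
for all $X$ outside a set of upper logarithmic density at most $300\sigma/k^2$.
\end{theorem}

\begin{corollary}\label{c1}
For almost all $(\alpha_2,\ldots,\alpha_{k-1})$, every $(\alpha_1,\alpha_k)$ and every $\eps>0$, one has $|f(P;X)|\le X^{1/2+\eps}$ outside a set of $X$ of upper logarithmic density $O(1/k)$.
\end{corollary}

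In the setting of Corollary \ref{c1}, Wooley \cite[Corollary 1.2]{Woo2016} obtained the exponent $\frac12+4/(2k-1)$, and Chen and Shparlinski \cite{CS} reduced this to $\frac12+1/k+\eps$. Their bounds hold for all large $X$. Theorem \ref{t1} reaches the square-root exponent by moving the loss into the set of lengths. That set may depend on $\bfalp^*$, and we do not prove that it is bounded. The constant $300$ has not been optimised.

For fractional parts, far fewer generic coefficients are needed. Put $\theta_1=\frac14$, and $\theta_m=1-1/m$ for $m\ge2$.

\begin{theorem}\label{t2}
Suppose that $k\ge2$, and that $m$ is a natural number with
\begin{equation}\label{1.1}
\sum_{j\in\calJ}(j-1)\ge m(k-1).
\end{equation}
Then for almost all $\bfalp^\dagger$, every $\bfalp^*$ and every $\theta<\theta_m$, there are infinitely many natural numbers $n$ with
\begin{equation}\label{1.2}
\|P(n)\|<n^{-\theta}.
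\end{equation}
\end{theorem}

\begin{corollary}\label{c2}
Let $0<\theta<\frac14$. There is a set $\mathfrak E\subset\dbR$, of Hausdorff dimension at most $4\theta$, such that \eqref{1.2} has infinitely many solutions for every polynomial, of any degree $k\ge2$, whose leading coefficient lies outside $\mathfrak E$.
\end{corollary}

When only $\alpha_k$ is generic, the discrepancy bound of \cite{CS} gives \eqref{1.2} for $\theta<1/(k+2)$, with a solution at every large scale. In Corollary \ref{c2} the dependence on the degree has disappeared. Moreover, the top $m+1$ suffices satisfy \eqref{1.1} as soon as $k>\frac12m(m+1)$. Thus every exponent below $1$ is attained with a number of generic coefficients that is bounded independently of $k$. By allowing this number to grow slowly, we reach the optimal exponent.

\begin{theorem}\label{t3}
Put $K=\frac12(k+1)(k+2)$ and $W=\sum_{j\in\calJ}(j+1)$, and suppose that $W>(k+1)\sqrt{8k}$. Then for almost all $\bfalp^\dagger$, every $\bfalp^*$ and every $\eps>0$, one has
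\begin{equation}\label{1.3}
\min_{N/4<n\le N}\|P(n)\|\le N^{-1+\eps}
\end{equation}
for all $N$ outside a set of upper logarithmic density at most
$$\frac{K-W}{K-(k+1)\sqrt{8k}}<1.$$
In particular, \eqref{1.2} has infinitely many solutions for every $\theta<1$.
\end{theorem}

\begin{corollary}\label{c3}
{\rm(a)} When $k\ge33$, then for almost all $(\alpha_1,\ldots,\alpha_{k-1})$ and every $(\alpha_0,\alpha_k)$, the bound \eqref{1.3} holds outside a set of $N$ of upper logarithmic density less than $1$, and at most $(2+o(1))/k$ as $k\to\infty$.

{\rm(b)} When $k$ is large, Theorem \ref{t3} applies with only the top $[3\sqrt k]$ coefficients generic.

{\rm(c)} For all $(\alpha_1,\ldots,\alpha_k)\in\dbR^k$ outside a set of Hausdorff dimension at most $3k^{3/4}$, and every $\eps>0$, one has $\|\alpha_1n+\ldots+\alpha_kn^k\|<n^{-1+\eps}$ infinitely often.
\end{corollary}

No exponent $\theta>1$ is possible here, as one sees by applying the Borel--Cantelli lemma in $\alpha_0$. Part (a) may be compared with \cite[Corollary 1.6]{Woo2016}, which has $N^{-1/2+2/k}$ in \eqref{1.3} for all large $N$, with the minimum taken over $n\le N$. Methods based on discrepancy do not pass the exponent $\frac12$. Part (c) confines any counterexample to the conjectured exponent $1$ to a set of dimension $o(k)$. For an improved exponent in the asymptotic problem for $\alpha n^2$, see Zaharescu \cite{Zah}, and for covering problems in which only the target is arbitrary, see \cite{HSSZ}.

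The arguments of \cite{Woo2016,CS} treat each scale by itself. We place a measure on the exceptional set, and show that failure at one scale forces this measure to concentrate across a range of earlier or later scales. The concentrations multiply, and eventually become incompatible with the generic nature of $\bfalp^\dagger$. This plan is modelled on the work of Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} on trajectories that diverge on average. Our two deep inputs are the square function estimate of Guth and Maldague \cite{GM}, from which we also borrow the separation of a square function into frequency ranges, and the restricted projection theorem of Gan, Guo and Wang \cite{GGW}. Projection theorems of this type were applied to orbits by Lindenstrauss and Mohammadi \cite{LM}, and the descent in \S5 is akin to that of Cohen, Pohoata and Zakharov \cite{CPZ}.

A number is \emph{dyadic} if it is an integral power of $2$. Implicit constants may depend on $k$, on the measure $\nu$ introduced below, and on fixed small parameters. We write $[z]$ for the integer part of $z$, and $|V|$ for the Lebesgue measure of a set $V$, or its cardinality when $V$ is a set of integers.

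\section{Measures on exceptional sets}
Our assertions depend only on the coefficients modulo $1$, so we identify $P$ with a point of $[0,1)^{k+1}$. When $N\ge1$ and $r$ are dyadic, let $\calC_N(P,r)$ be the \emph{cell} containing $P$ in the partition of $\dbR^{k+1}$ into products of half-open dyadic intervals of lengths $rN^{-j}$ $(0\le j\le k)$.

\begin{lemma}\label{l21}
Let $\calE\subseteq[0,1)^{k+1}$ be a Borel set whose projection to the coordinates $\bfalp^\dagger$ is not null. Then $\calE$ carries a probability measure $\nu$ with
\begin{equation}\label{2.1}
\nu(\calC_N(P,r))\ll\prod_{j\in\calJ}rN^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
The projection is analytic, and the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} gives a measurable section over it. Push normalised Lebesgue measure forward along this section.
\end{proof}

Let $\nu$ be any probability measure on $[0,1)^{k+1}$. Suppose that each cell $\calC$ of one partition is a union of $T$ cells $\calC'$ of another. On summing over the cells that violate it, we see that the inequality
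\begin{equation}\label{2.2}
\nu(\calC'(P))\ge\gamma T^{-1}\nu(\calC(P))
\end{equation}
fails on a set of $\nu$-measure at most $\gamma$.

We say that a statement depending on $P$ and on a dyadic number $N$ holds \emph{typically} if it fails on a set of $\nu$-measure $O(N^{-\tau})$, for some fixed $\tau>0$. By the Borel--Cantelli lemma, any family of $(\log N)^{O(1)}$ uniformly typical statements holds for $\nu$-almost every $P$ once $N$ is large.

In the next lemma, $\calB_s(P)$ is either $\calC_{2^s}(P,1)$ or $\calC_{2^s}(P,2^{-s})$. Each such cell splits into $2^K$ cells $\calB_{s+1}$, where $K=\frac12k(k+1)$ or $K=\frac12(k+1)(k+2)$ respectively. By \eqref{2.2} with $\gamma=s^{-3}$, for $\nu$-almost every $P$ and all large $s$ we have
\begin{equation}\label{2.3}
\nu(\calB_s(P))\ge s^{-3}2^{-K(s-s')}\nu(\calB_{s'}(P))\quad(0\le s'\le s).
\end{equation}

\begin{lemma}\label{l22}
Suppose that $\nu(\calB_s(P))\ll2^{-Ws}$, and let $0\le K_1<K$ and $\gamma>0$. For $\nu$-almost every $P$, let $\calS(P)$ be a set of natural numbers such that, for every large $s\in\calS(P)$, there is an integer $\ell\in[\gamma s,s]$ with
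\begin{equation}\label{2.4}
\nu(\calB_s(P))\gg2^{-K_1\ell}\nu(\calB_{s-\ell}(P)).
\end{equation}
Then almost surely $\calS(P)$ has upper density at most $(K-W)/(K-K_1)$.
\end{lemma}

\begin{proof}
Starting from a large integer $S$, move down to the nearest $s\in\calS(P)$, jump from $s$ to $s-\ell$, and repeat until the position is bounded. There are $O(\log S)$ jumps, and their total length is at least $|\calS(P)\cap[1,S]|-O_P(1)$. Applying \eqref{2.4} to the jumps and \eqref{2.3} between them, we obtain
\begin{align*}
WS-O(1)&\le-\log_2\nu(\calB_S(P))\\
&\le KS-(K-K_1)|\calS(P)\cap[1,S]|+O_P(\log^2S).
\end{align*}
The conclusion follows on dividing by $S$.
\end{proof}

\section{Lengths at which a Weyl sum is large}
In this section we prove Theorem \ref{t1}. We take $\alpha_0=0$ and $\calB_s(P)=\calC_{2^s}(P,1)$, and put
$$K=\tfrac12k(k+1),\quad d=[k/3],\quad p=\tfrac12d(d+1)+1.$$
Then $p\ge4$, and $p\ge(k^2-k+16)/18>16k^2/300$. Write $\phi(t)=(t^i/i!)_{0\le i\le d}$.

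\begin{lemma}[Guth and Maldague]\label{l31}
Let $2\le q\le p$, $A\ge1$ and $\tau>0$, and let $M\ge1$ be dyadic. Suppose that the points $t_l\in[0,1]$ are $1/M$-separated, and that $g_l$ is a Schwartz function on $\dbR^{d+1}$ with Fourier support in
$$\Bigl\{\sum_{i=0}^d\lambda_i\phi^{(i)}(t_l):A^{-1}\le|\lambda_0|\le A,\ |\lambda_i|\le AM^{-i}\ (i\ge1)\Bigr\}.$$
Then $\int|\sum_lg_l|^q\ll_{A,\tau}M^\tau\int(\sum_l|g_l|^2)^{q/2}$.
\end{lemma}

\begin{proof}
This is the estimate for the Taylor cone of order $0$ established in \cite[Propositions 1.1 and 1.2]{GM}. We use it in the form of \cite[Proposition 2.1]{GM}, after dilating the frequencies by $1/A$ and splitting $[0,1]$ into $O(1)$ translates of a short interval.
\end{proof}

Let $X=2^s$. A \emph{block of order $M$} is a set of integers $(bH,(b+1)H]$ contained in $(X/2,X]$, where $b\in\dbZ$ and $H=X/M\ge1$ is dyadic. Put $S_J=\sum_{n\in J}e(P(n))$. When $I$ is a block of order $M_0$ and $M_1\ge M_0$, let $g_{I,M_1}$ be the sum of $|S_J|^2$ over the blocks $J\subseteq I$ of order $M_1$.

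Consider a pair $n>n'$ in the expansion of $g_{I,M_1}$. If $n-n'\ge2$, assign it to the longest pair of blocks $J\ni n$, $J'\ni n'$ of equal length $H$ that are neither equal nor adjacent. Then $J'=J-bH$ with $b\in\{2,3\}$. If $n-n'=1$, take $H=b=1$. In this way we obtain
\begin{equation}\label{3.1}
g_{I,M_1}=|I|+2\,{\rm Re}\sum D_I.
\end{equation}
Here the sum has one term for each $b\le3$ and each dyadic $M\in[M_1,X]$, and is empty when $M_1=X$. The term $D_I$ of order $M$ is a sum of products $S_J\overline{S_{J-bH}}$, with $H=X/M$, over distinct blocks $J\subseteq I$ of order $M$. Each $J-bH$ lies in $I$, and $H\le n-n'\le4H$ for every pair that occurs.

When $G\ge0$ is a function of $(\alpha_1,\ldots,\alpha_k)$, write $\langle G\rangle_M=G*w_M$, where
$$w_M(\bfbet)=\prod_{j=1}^k\frac{b_j}{\pi(b_j^2+\beta_j^2)},\qquad b_j=(M/X)^j.$$
We have $w_{M'}*w_M\asymp w_M$ for $M'\le M$. Also, translation by $\bfbet$ changes $w_M$ by a factor $O(\prod_j(1+|\beta_j|/b_j)^2)$. In particular, when $M=2^\ell$, the function $\langle G\rangle_M$ varies by a bounded factor on each cell $\calB_{s-\ell}$.

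For each choice of $M_0,M_1,M,b$, let $\Delta$ be the mean of $|D_I/|I||^{p/2}$ over the blocks $I$ of order $M_0$. Let $v(M)$ be the mean of $|J|^{-p/2}\langle|S_J|^p\rangle_M$ over the blocks $J$ of order $M$. Both are functions of $P$.

\begin{lemma}\label{l32}
Let $\tau>0$. When $I$ has order $M_0$ and $M_1=\min\{M_0^2,X\}$, one has
\begin{equation}\label{3.2}
\langle|S_I|^p\rangle_{M_0}\ll X^\tau\langle g_{I,M_1}^{p/2}\rangle_{M_0}.
\end{equation}
Also, for every choice of $M_0,M_1,M,b$, one has
\begin{equation}\label{3.3}
\langle\Delta\rangle_M\ll X^\tau(M_0/M)^{p/4}v(M).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=k-d$, and perturb $P(x)$ by $\sum_{i=0}^dz_i(x/X)^{a+i}$. Let $\psi\ne0$ be a Schwartz function on $\dbR^{d+1}$ with Fourier support in the unit ball, and let $A_0$ be a large constant.

As a function of $z$, the sum $S_J$ has frequencies $(t^{a+i})_i$ with $t=n/X\in(\frac12,1]$. After a fixed diagonal change of variables, these become $t^a\phi(t)$. By Taylor's theorem, Lemma \ref{l31} applies, with $q=p$, to the functions $S_J\psi(z/\rho)$, where $J\subseteq I$ has order $M_1$ and $\rho=A_0M_1^d$. Now convolve the resulting inequality, in the variable $P$, with $w_{M_0}$. Since $\rho\ll M_0^{2d}\le M_0^a$, averaging over $z$ against $|\psi(z/\rho)|^p$ changes $w_{M_0}$ by a bounded factor. This gives \eqref{3.2}.

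The product $S_J\overline{S_{J-bH}}$ has frequencies $(t^{a+i}-t'^{a+i})_i$, where $1\le M(t-t')\le4$. On multiplying the $i$th coordinate by $M/((a+i)i!)$, these become
$$M\int_{t'}^tu^{a-1}\phi(u)\d u.$$
Lemma \ref{l31} therefore applies to these products, multiplied by $\psi(z/\rho)$, with $q=p/2$ and $\rho=A_0M^{d+1}\ll M^a$. There are at most $M/M_0$ of them. Convolving with $w_M$ as before, and using H\"older's inequality, we find that
$$\langle|D_I|^{p/2}\rangle_M\ll X^\tau(M/M_0)^{p/4-1}\sum_{J\subseteq I}\langle|S_J|^p\rangle_M,$$
with $J$ of order $M$. Divide by $|I|^{p/2}$ and average over $I$ to obtain \eqref{3.3}.
\end{proof}

\begin{lemma}\label{l33}
Let $0<c<p/8$ and $\eps>0$. For $\nu$-almost every $P$, all large $X=2^s$, and every dyadic $M_*\in[X^\eps,X]$, the following holds. If
\begin{equation}\label{3.4}
\nu(\calB_s(P))\le M^{c-K}\nu(\calB_{s-\ell}(P))
\end{equation}
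for all $M=2^\ell\in[M_*,X]$, then $|S_J|^2\ll M_*X\log X$ for every block $J$.
\end{lemma}

\begin{proof}
Let $\tau>0$ be small in terms of $c$ and $\eps$. Fix one of the functions $\Delta$, of order $M=2^\ell$, and let $M'\in\{1,M_0\}$. Within a cell $B=\calB_{s-\ell}$, the points satisfying \eqref{3.4} form a union of cells $\calB_s$. Each of these has $\nu$-measure at most $M^c\nu(B)$ times the proportion of $B$ that it occupies. The integral of $\langle\Delta\rangle_{M'}$ over them is therefore $O(M^c\nu(B)\langle\Delta\rangle_M(P'))$, for any $P'\in B$. By Markov's inequality, it is typically true that \eqref{3.4} implies $\langle\Delta\rangle_{M'}\le X^\tau M^c\langle\Delta\rangle_M$ at $P$. In view of \eqref{3.3}, we may thus suppose that
\begin{equation}\label{3.5}
\langle\Delta\rangle_{M'}\ll X^{2\tau}M^c(M_0/M)^{p/4}v(M)
\end{equation}
for every $\Delta$ of order $M\ge M_*$.

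Let $V$ be the maximum of $v(M)$ for $M_*\le M\le X$. When $M_0\ge M_*$, insert \eqref{3.1} into \eqref{3.2}. Every term that arises has order $M\ge M_0^2$, so that $(M_0/M)^{p/4}\le M^{-p/8}$. Hence \eqref{3.5} gives
$$v(M_0)\ll X^{2\tau}+X^{5\tau}M_*^{c-p/8}V.$$
The coefficient of $V$ is $o(1)$, and consequently $V\ll X^{2\tau}$.

Finally, let $J$ be a block. Put $I=(X/2,X]$, and let $M_1$ be the larger of $M_*$ and the order of $J$. Cauchy's inequality gives $|S_J|^2\le M_*g_{I,M_1}$. Each term $D_I$ in \eqref{3.1} is a trigonometric polynomial of degree at most $X^j$ in $\alpha_j$. It is therefore reproduced by a Schwartz kernel that is $O(w_1)$, whence $\Delta\ll\langle\Delta\rangle_1$. By \eqref{3.5}, this is $O(X^{4\tau}M^{c-p/4})=O(1)$. Thus $g_{I,M_1}\ll X\log X$, and the lemma follows.
\end{proof}

We can now prove Theorem \ref{t1}. Fix $\eps>0$, and choose $c<p/8$ with $c/2>k^2/300$. Let $\calS(P)$ be the set of $s$ for which $|f(P;Y)|>2^{s(1/2+\eps)}$ for some $Y\le2^s$. Let $\calE$ be the Borel set on which $\calS(P)$ has upper density exceeding $300\sigma/k^2$. If the projection of $\calE$ is not null, then Lemma \ref{l21} supplies a measure $\nu$ on $\calE$ with $\nu(\calB_s(P))\ll2^{-(K-\sigma)s}$.

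Let $s\in\calS(P)$ be large, and put $X_0=2^s$. On splitting $(1,Y]$ into $O(s)$ dyadic pieces, we find $X=2^{s'}\le X_0$ and a block $J\subseteq(X/2,X]$ with
$$X\ge|S_J|\gg X_0^{1/2+\eps}/s.$$
Let $M_*$ be the least dyadic number exceeding $X_0^{1+\eps}/X$. Then $X^\eps\le M_*\le X$, and the conclusion of Lemma \ref{l33} fails. So there is an $\ell$ with $s-s'+\eps s\le\ell\le s'$ and
$$\nu(\calB_{s'}(P))>2^{-(K-c)\ell}\nu(\calB_{s'-\ell}(P)).$$
Put $\ell'=s-s'+\ell$, and note that $\eps s\le\ell'\le\min\{s,2\ell-\eps s\}$. It follows from \eqref{2.3} that
$$\nu(\calB_s(P))\ge2^{-(K-c/2)\ell'}\nu(\calB_{s-\ell'}(P)).$$
Lemma \ref{l22} now shows that $\calS(P)$ almost surely has upper density at most $2\sigma/c\le300\sigma/k^2$, contrary to the definition of $\calE$.

If $X\in(2^{s-1},2^s]$ is large and $|f(P;X)|>X^{1/2+2\eps}$, then $s\in\calS(P)$. Theorem \ref{t1} follows on letting $\eps$ tend to $0$ along a sequence. Corollary \ref{c1} is the case $\sigma=k+1$, and is trivial for bounded $k$.

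\section{Fractional parts and restricted projections}
Our goal here is Theorem \ref{t2}. For a polynomial $q(t)=q_0+\ldots+q_kt^k$, we consider two families of projections. The first is
$$\pi_tq=(q(t),q'(t),\ldots,q^{(m-1)}(t))\quad(1\le m\le k),$$
acting on $(q_0,\ldots,q_k)$. The second is $\pi_tq=q'(t)$, acting on $(q_1,\ldots,q_k)$, for which we put $m=1$. Let $n$ be the number of coordinates in either case.

Up to uniformly bounded linear changes of coordinates, $\pi_t$ is the projection onto the $m$th tangent space of the moment curve in $\dbR^n$. We use the following theorem of Gan, Guo and Wang \cite[Theorem 2.1]{GGW}. Let $0<\beta<m$ and $\kappa>0$, and let $\mu$ be a finite measure on the unit ball which gives mass at most $c_0r^\beta$ to each ball of radius $r$. For each $t$ in a $\delta$-net, choose some boxes from a tiling by boxes having $m$ sides $\delta$, parallel to the tangent space, and $n-m$ sides $1$. If each point in the support of $\mu$ lies in $\gg\delta^{\kappa-1}$ chosen boxes, then the number of chosen boxes is
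\begin{equation}\label{4.1}
\gg c_0^{-1}\mu(\dbR^n)\delta^{-1-\beta+O(\sqrt\kappa)}.
\end{equation}

\begin{lemma}\label{l41}
Given $0<\beta<m$ and $\omega>0$, there is a number $\kappa>0$ such that the following holds for all small dyadic $\delta$. Let $\mu$ be a probability measure on $[0,1)^n$. Let $\calA\subseteq[0,1)^n\times[\frac12,1]$ be a Borel set such that, for each $t$, the set $\{\pi_tq:(q,t)\in\calA\}$ is covered by $O(\delta^{\omega-\beta})$ balls of radius $\delta$. Then the points $q$ having both of the following properties form a set of $\mu$-measure at most $\delta^{\omega/2}$:
\begin{itemize}
\item[(i)] for all dyadic $\rho\in[\delta,1]$, the dyadic cube of side $\rho$ containing $q$ has $\mu$-measure at most $\delta^{-\omega/4}\rho^\beta$;
\item[(ii)] $|\{t:(q,t)\in\calA\}|\ge\delta^\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
If $q$ satisfies (ii), then for a proportion at least $\frac12\delta^\kappa$ of the shifts $t_0\in[0,\delta)$, one has $(q,t)\in\calA$ for at least $\frac12\delta^{\kappa-1}$ values $t\in t_0+\delta\dbZ$. Some shift therefore serves for a proportion $\frac12\delta^\kappa$ of the set in question. Restrict $\mu$ to this subset, and convolve with normalised Lebesgue measure on a ball of radius $\delta$. By (i), the resulting measure has $c_0\ll\delta^{-\omega/4}$. For each $t\in t_0+\delta\dbZ$, choose the $O(\delta^{\omega-\beta})$ boxes needed to cover an $O(\delta)$-neighbourhood of $\{q:(q,t)\in\calA\}$. After a bounded rescaling, \eqref{4.1} shows that the set in question has measure $O(\delta^{3\omega/4-\kappa-O(\sqrt\kappa)})$. It remains to take $\kappa$ small.
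\end{proof}

\begin{lemma}\label{l42}
Let $\gamma_1,\ldots,\gamma_L$ be real, let $0<\eta\le\frac12$, and let $U$ be an interval of length at least $\eta$. The proportion of pairs $(y,z)\in[0,1)\times U$ with $\|\gamma_l+y+zl\|>\eta$ for all $l\le L$ is $O((L\eta)^{-1}\log(2/\eta))$.
\end{lemma}

\begin{proof}
Let $Z$ count the indices $l$ with $\|\gamma_l+y+zl\|\le\eta$. Its mean is $2\eta L$. For $h\ne0$, the mean of $|\sum_le(h\gamma_l+hzl)|^2$ over $z\in U$ is at most $L(1+1/(|h|\eta))$. By Parseval's identity in $y$, the variance of $Z$ is therefore
$$\ll L\sum_{h\ge1}\min\{\eta^2,h^{-2}\}\bigl(1+1/(h\eta)\bigr)\ll L\eta\log(2/\eta).$$
Now apply Chebyshev's inequality.
\end{proof}

Fix $0<\theta<\theta_m$ and $m\le k$, and let $\calE$ be the set of $P$ with $\|P(x)\|\ge x^{-\theta}$ for all large integers $x$. Let $A$ be large in terms of $k$. For each dyadic $N$, let $\eta=\eta_N$ be the largest dyadic number with $A\eta<(2N)^{-\theta}$, and put $R_N=N\eta_N$. Fix $\beta$ with
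$$4\theta<\beta<1\quad(m=1),\qquad m-1+1/m+\theta<\beta<m\quad(m\ge2).$$
When $m=1$, we impose no condition on $\alpha_0$ in the definition of the cells.

\begin{lemma}\label{l43}
Let $\nu$ be a probability measure on $\calE$. Then for $\nu$-almost every $P$, there are infinitely many dyadic $N$ with
$$\nu(\calC_N(P,R_N))\gg_PN^{-\beta(k-1+\theta)}.$$
\end{lemma}

\begin{proof}
Write $R=R_N$, and consider a cell $\calC_N(\cdot,R)$ of positive measure, with corner $P_0$. Its points are $P(x)=P_0(x)+Rq(x/N)$, with the coefficients of $q$ in $[0,1)$. Let $\mu$ be the normalised restriction of $\nu$, in these coordinates. Let $\calA$ consist of the pairs $(q,t)$ for which $\|P(x)\|>A\eta$ for all integers $x\in[N/2,2N]$. When $m=1$, we ask that this hold for some $\alpha_0$.

Suppose first that $m\ge2$, and put $L=N^{1-1/m}$ and $\delta=1/N$. Let $(q,t)\in\calA$, and suppose that $\bfa$ is within $\delta$ of $\pi_tq$. Since $R\delta=R(L/N)^m=\eta$, Taylor's theorem gives
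$$\Bigl\|P_0(x)+R\sum_{i<m}a_i(x/N-t)^i/i!\Bigr\|>\eta\quad(tN<x\le tN+L).$$
Fix the $a_i$ with $i\ge2$, and apply Lemma \ref{l42} with $z=\eta a_1$, the variable $y$ being a translate of $Ra_0$. We find that these $\bfa$ form a set of measure $O((L\eta)^{-1}\log N)$. Hence the points $\pi_tq$ are covered by $O(N^{m-1+1/m+\theta}\log N)$ balls of radius $\delta$.

When $m=1$, put $L=N^{1/2}$, and take $\delta\asymp1/L$. If $(q,t)\in\calA$ and $|a_1-q'(t)|\le\delta$, then
$$\|P_0(x)+y+\eta a_1(x-tN)\|>\eta\quad(tN<x\le tN+L)$$
for all $y$ in some interval of length $\eta$. By Lemma \ref{l42}, these $a_1$ form a set of measure $O((L\eta^2)^{-1}\log N)$. Hence the points $q'(t)$ are covered by $O(\delta^{-4\theta}\log N)$ intervals of length $\delta$.

In either case Lemma \ref{l41} applies with some fixed $\omega>0$. Each $P\in\calE$ satisfies (ii) for all large $N$. So for $\nu$-almost every $P$ and all large $N$, condition (i) fails, and there is a dyadic $\rho$ with
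\begin{equation}\label{4.2}
\nu(\calC_N(P,\rho R_N))>\delta^{-\omega/4}\rho^\beta\nu(\calC_N(P,R_N)).
\end{equation}
Necessarily $\rho^\beta<\delta^{\omega/4}$. Let $N'$ be the largest dyadic number with $\rho R_NN^{-k}\le R_{N'}N'^{-k}$. Then $N'>N$ and $\rho\asymp(N/N')^{k-1+\theta}$, and
$$\calC_N(P,\rho R_N)\subseteq\calC_{N'}(P,R_{N'}).$$
The factor $\delta^{-\omega/4}$ in \eqref{4.2} absorbs the implicit constant, so that
$$N'^{\beta(k-1+\theta)}\nu(\calC_{N'}(P,R_{N'}))\ge N^{\beta(k-1+\theta)}\nu(\calC_N(P,R_N)).$$
The lemma follows by iteration.
\end{proof}

We now prove Theorem \ref{t2}, noting that \eqref{1.1} forces $m\le k/2$. If the projection of $\calE$ is not null, then Lemmas \ref{l21} and \ref{l43} together give
$$\beta\ge\sum_{j\in\calJ}\frac{j-1+\theta}{k-1+\theta}\ge\sum_{j\in\calJ}\frac{j-1}{k-1}\ge m.$$
This contradicts the choice of $\beta$. We conclude by letting $\theta$ tend to $\theta_m$ along a sequence.

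For Corollary \ref{c2}, take $m=1$, and suppose that the projection of $\calE$ to the coordinate $\alpha_k$ has Hausdorff dimension exceeding some $\beta'>4\theta$. Frostman's lemma for analytic sets (see \cite[Chapter 8]{Mat}) and a measurable section give a measure $\nu$ on $\calE$ with $\nu(\calC_N(P,R_N))\ll N^{-\beta'(k-1+\theta)}$. This contradicts Lemma \ref{l43} when $4\theta<\beta<\beta'$. The corollary follows on taking the union over $k$ and over integer translates.

\section{The optimal exponent for fractional parts}
To prove Theorem \ref{t3}, we replace the single projection argument of \S4 by a descent through cells of decreasing size. We first show that a set meeting most small squares also meets most thin tubes of somewhat larger area. Put $A=2(k+1)!$ and $\Omega=[\frac12,1]\times[-3A,3A]$. Given $\calZ\subset\dbR^2$, call a point of $\Omega$ \emph{$w$-empty} if the square of side $2w$ centred there does not meet $\calZ$.

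\begin{lemma}\label{l51}
Let $\calZ$ be discrete, and suppose that the $w$-empty points have measure at most $\xi$. Let $2\le m\le k$, $8w\le w_1\le\frac1{10}$ and $0<h\le1$. For $t\in[\frac12+w_1,1-w_1]$, let $V_t$ be the set of $\bfa\in[-A,A]^m$ for which the tube
$$\Bigl\{(t+u,v):|u|\le w_1,\ \Bigl|v-\sum_{i<m}a_iu^i/i!\Bigr|\le h\Bigr\}$$
does not meet $\calZ$. Then $\int|V_t|\d t\ll\xi+w^2/(w_1h)$.
\end{lemma}

\begin{proof}
Tile the plane by squares of side $4w$, and retain those contained in $\Omega$. The union $U$ of the squares that miss $\calZ$ has area at most $4\xi$. By Fubini's theorem in $t$ and $a_0$, the pairs $(t,\bfa)$ whose tube meets $U$ in area at least $w_1h$ have measure $O(\xi)$.

Now fix $t$ and the $a_i$ with $i\ge2$. Consider the squares lying over $[t-w_1,t+w_1]$ that meet $\calZ$, and choose a point of $\calZ$ in each. Let $\Theta$ be the signed measure which gives mass $16w^2$ to each chosen point, and subtracts Lebesgue measure on its square. Straighten the tubes by the bi-Lipschitz, area-preserving change of variable $v\mapsto v-\sum_{i\ge2}a_iu^i/i!$, and put
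$$Z(a_0,a_1)=\Theta(\{|v-a_0-a_1u|\le h\}).$$
The complete columns of squares over $[t-w_1,t+w_1]$ cover area at least $2w_1h$ of each tube. So a tube that misses $\calZ$, and meets $U$ in area less than $w_1h$, has $|Z|\ge w_1h$. By Chebyshev's inequality, it therefore suffices to show that
\begin{equation}\label{5.1}
\int_{-A}^A\int_\dbR|Z|^2\d a_0\d a_1\ll w^2w_1h.
\end{equation}

Let $\Phi$ be a smooth compactly supported function with $|\widehat\Phi|\ge1$ on the unit disc, and put $\Phi_T=T^2\Phi(T\,\cdot)$. The measure $\Theta$ is a sum of $O(w_1/w^2)$ pieces, each of mean zero and diameter $O(w)$. When $wT\le1$, it follows that $\|\Theta*\Phi_T\|_\infty\ll wT$ and $\|\Theta*\Phi_T\|_1\ll wTw_1$. When $wT>1$, these norms are $O(w^2T^2)$ and $O(w_1)$ respectively. In both cases
$$\int_{|\zeta|\le T}|\widehat\Theta(\zeta)|^2\d\zeta\ll w^2w_1T^2.$$
Apply Plancherel's theorem in $a_0$, and then substitute $\zeta_1=-a_1\zeta_2$. The left side of \eqref{5.1} is seen to be
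$$\ll\int_{|\zeta_1|\le A|\zeta_2|}\min\{h^2,\zeta_2^{-2}\}|\zeta_2|^{-1}|\widehat\Theta(\zeta)|^2\d\zeta\ll w^2w_1\sum_{T\text{ dyadic}}\min\{h^2T,T^{-1}\}.$$
The last sum is $O(h)$, and this proves \eqref{5.1}.
\end{proof}

For dyadic $N$ and $R\ge1$, we write $\calD(P,R)=\calC_N(P,R/N)$, and call $R$ the \emph{radius} of this cell.

\begin{lemma}\label{l52}
Let $0<\eps<1$, and let $\nu$ be a probability measure on $[0,1)^{k+1}$. For $\nu$-almost every $P$ and all large dyadic $N$, either $\|P(n)\|\le N^{-1+\eps}$ for some $n\in(N/2,N]$, or there is a dyadic $R\in[N^{\eps/2},N^{k+1}]$ with
\begin{equation}\label{5.2}
\nu(\calD(P,1))\ge R^{-\sqrt{8k}}\nu(\calD(P,R)).
\end{equation}
\end{lemma}

\begin{proof}
Put $m=[\sqrt{2k}]$, so that $2\le m\le k$ and $m+2(k+1-m)/(m+1)<\sqrt{8k}$. We may therefore fix $E$ with
\begin{equation}\label{5.3}
1<E<\tfrac12(m+1),\qquad E(\sqrt{8k}-m)>k+1-m.
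\end{equation}
Let $\lambda,\tau>0$ be sufficiently small in terms of $k$, $E$ and $\eps$. Put
$$\Lambda(R)=(N^3/R)^\lambda,\qquad w(R)=(\Lambda(R)/R)^{1/2}.$$
To a cell of radius $R$ with corner $P_0$, we attach the set
$$\calZ=\{(n/N,(z-P_0(n))N/R):n,z\in\dbZ\}.$$

We shall choose exponents $0<\xi(R)\le\lambda\tau$, independent of $N$. For $R\ge N^2$ we take $\xi(R)=\lambda\tau$. For $R<N^2$, the exponent depends only on the band $[N^{i\tau},N^{(i+1)\tau})$ containing $R$, and is chosen by downward induction on $i$. A cell of radius $R<N^2$ is \emph{regular} if its $w(R)$-empty points have measure at most $N^{-\xi(R)}$. Cells of radius $R\ge N^2$ are regular by convention.

We claim that the $\xi(R)$ can be chosen so that the following holds typically, for each dyadic pair $R,R'$ with
$$N^{\eps/2}\le R'<N^2,\qquad N^\tau R'\le R\le R'^E.$$
If $\calD(P,R)$ is regular, and
\begin{equation}\label{5.4}
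\nu(\calD(P,r))\le(r/R)^m\nu(\calD(P,R))\quad(R'\le r\le R,\ r\text{ dyadic}),
\end{equation}
then $\calD(P,R')$ is regular.

To prove the claim, fix a regular cell of radius $R$, and write its points as $P_0(x)+(R/N)q(x/N)$. Put
$$\xi=\xi(R),\quad\delta=R'/R,\quad w'=w(R'),\quad w_1=w'/8,\quad h=\delta w'/8.$$
Then $N^{-k-1}\le\delta\le N^{-\tau}$. Since $\lambda$ is small and $E<\frac12(m+1)$, we also have $w'\le N^{-\eps/8}$ and $w'^{m-1}=o(\delta)$. Define $V_t$ as in Lemma \ref{l51}. We assert that
\begin{equation}\label{5.5}
\int|V_t|\d t\ll N^{-\xi}.
\end{equation}
When $R<N^2$, this follows from Lemma \ref{l51}, because $w(R)=o(w')$ and
$$w(R)^2/(w_1h)\ll\Lambda(R)/\Lambda(R')\le N^{-\lambda\tau}.$$
When $R\ge N^2$, we use Lemma \ref{l42} instead, with $L\asymp w'N$, $\eta=hR/N$ and $z=a_1R/N^2$. Here $L\gg N^{\lambda/2}$, and $z$ ranges over an interval of length at least $1$. If $\eta>\frac12$ then $V_t$ is empty. Otherwise $|V_t|\ll(\log N)/\Lambda(R')\le N^{-\lambda}\log N$. This confirms \eqref{5.5}.

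Let $\mathcal T$ be the set of $t\in[\frac12+w_1,1-w_1]$ with $|V_t|\le N^{-\xi/2}$. Its complement in $[\frac12,1]$ has measure $O(w'+N^{-\xi/2})$. Let $\calA$ consist of the pairs $(q,t)$ with $t\in\mathcal T$ for which, in the subcell of radius $R'$ containing $q$, the set of $y$ such that $(t,y)$ is $w'$-empty has measure at least $N^{-\xi/4}$.

Let $\widetilde q$ be the corner of this subcell. The point $(t,y)$ is $w'$-empty precisely when the set $\calZ$ of the larger cell misses the region
$$\{(t+u,v):|u|\le w',\ |v-\widetilde q(t+u)-\delta y|\le\delta w'\}.$$
Since $w'^m=o(\delta w')$, Taylor's theorem shows that this region contains the tube with parameter $\bfa$ whenever
$$a_0=\widetilde q(t)+\delta y,\qquad|a_i-\widetilde q^{(i)}(t)|\le\delta\quad(1\le i<m).$$
So when $(q,t)\in\calA$, the set $V_t$ has measure at least $N^{-\xi/4}\delta^m$ within distance $O(\delta)$ of $\pi_tq$. For each $t$, the points $\pi_tq$ are consequently covered by $O(N^{-\xi/4}\delta^{-m})$ balls of radius $\delta$.

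Apply Lemma \ref{l41} to the normalised restriction of $\nu$, with $\omega=\xi/(8k+8)$ and $\beta=m-\omega$. Condition (i) follows from \eqref{5.4}. Typically, therefore, \eqref{5.4} implies that (ii) fails. The $w'$-empty points of $\calD(P,R')$ then have measure
$$\ll\delta^\kappa+N^{-\xi/4}+w'\ll N^{-\kappa\tau}+N^{-\xi/4}+N^{-\eps/8}.$$
The radius $R$ lies in a higher band than $R'$, and there are $O(1)$ bands. We can thus choose $\xi(R')$ so small that this is at most $N^{-\xi(R')}$ for every admissible $R$. The claim follows.

By \eqref{2.2}, it is also typically true that
\begin{equation}\label{5.6}
\nu(\calD(P,r))\le N^\tau r^{k+1}\nu(\calD(P,1))\quad(1\le r\le N^{k+1}).
\end{equation}
Suppose that $P$ satisfies all these typical statements, and that \eqref{5.2} fails for every admissible $R$. Given a dyadic $R'\in[N^{\eps/2},N^2)$, let $R$ maximise $r^{-m}\nu(\calD(P,r))$ over dyadic $r\in[R',R'^E]$. Then \eqref{5.4} holds. The failure of \eqref{5.2} at the top of this range shows that the maximum is
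$$\gg R'^{E(\sqrt{8k}-m)}\nu(\calD(P,1)).$$
On the other hand, \eqref{5.6} shows that the value at any $r<N^\tau R'$ is at most
$$N^\tau(N^\tau R')^{k+1-m}\nu(\calD(P,1)).$$
Since $\tau$ is small, it follows from \eqref{5.3} that $R\ge N^\tau R'$. By the claim and downward induction on $R'$, all the cells $\calD(P,R')$ with $R'\ge N^{\eps/2}$ are regular.

Take $R'\asymp N^{\eps/2}$. Some point of $\Omega$ with $0.6\le t\le0.9$ is not $w(R')$-empty for this cell. Hence there is an integer $n\in(N/2,N]$ with $\|P(n)\|\ll R'/N$, and this completes the proof.
\end{proof}

We now prove Theorem \ref{t3}. Take $\calB_s(P)=\calC_{2^s}(P,2^{-s})$ and $K_1=(k+1)\sqrt{8k}$. Let $\calS(P)$ be the set of $s$ for which the first alternative of Lemma \ref{l52} fails with $N=2^s$. If \eqref{5.2} holds, put $\ell=[(\log_2R)/(k+1)]$. Then $s\ll\ell\le s$ and $\calB_{s-\ell}(P)\subseteq\calD(P,R)$, so that \eqref{2.4} holds. By Lemma \ref{l22}, we deduce that for any probability measure with $\nu(\calB_s(P))\ll2^{-Ws}$,
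\begin{equation}\label{5.7}
\calS(P)\text{ has upper density at most }\frac{K-W}{K-K_1}\quad\text{$\nu$-almost surely.}
\end{equation}
In view of Lemma \ref{l21}, the set of $P$ for which this density bound fails has null projection to the coordinates $\bfalp^\dagger$. If \eqref{1.3} fails, with $2\eps$ in place of $\eps$, for a large $N\in[2^s,2^{s+1})$, then $s\in\calS(P)$. Theorem \ref{t3} follows on letting $\eps$ tend to $0$ along a sequence.

It remains to confirm Corollary \ref{c3}. In part (a) we have $K-W=k+2$, and $W=\frac12k(k+1)-1$ exceeds $K_1$ when $k\ge33$. In part (b) we have $W=(3+o(1))k^{3/2}$, while $K_1=(\sqrt8+o(1))k^{3/2}$.

For part (c), put $d=[3k^{3/4}]$, and suppose that $d<k$, as we may. Suppose that the exceptional set has dimension exceeding $d$. Then for some $\eps>0$, Frostman's lemma gives a probability measure $\nu$, carried by polynomials with $\alpha_0=0$ for which $\calS(P)$ contains all large $s$, which assigns mass $O(\rho^d)$ to cubes of side $\rho$. With $N=2^s$, the part of $\calB_s(P)$ in the hyperplane $\alpha_0=0$ is covered by $N^{d(d-1)/2}$ cubes of side $N^{-d-1}$. Hence $\nu(\calB_s(P))\ll2^{-Ws}$ with
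$$W=\tfrac12d(d+3)>\tfrac92k^{3/2}>K_1.$$
This contradicts \eqref{5.7}, and the proof of Corollary \ref{c3} is complete.

\end{document}
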